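\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Toeplitz eigenvalues without determinants]
{Eigenvalues of Toeplitz matrices without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elementary, self-contained proofs are given of the two theorems of Deift,
Its and Krasovsky on eigenvalues of Toeplitz matrices with smooth and with
discontinuous symbols. In particular, the near-periodicity conjectured by
Levitin and Shargorodsky is deduced from a three-term recurrence, and the
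deviation from exact periodicity is found to leading order.
\end{abstract}

\maketitle

\section{Introduction}

For an integrable function $f$ of $z=e^{i\theta}$ on the unit circle, write
\[
f_j=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})e^{-ij\theta}\,d\theta,
\qquad T_n(f)=(f_{j-k})_{j,k=0}^{n-1}.
\]
Our subject is the spectrum of the Toeplitz matrix $T_n(f)$ for real $f$ and
large $n$. We identify a vector $(v_j)_{j=0}^{n-1}$ with the polynomial
$V=\sum v_jz^j$. It is an eigenvector with eigenvalue $\lb$ exactly when
$(f-\lb)V$ is orthogonal to $1,z,\dots,z^{n-1}$ in $L^2(d\theta/2\pi)$.

Deift, Its and Krasovsky \cite{DIK} described the individual eigenvalues for
two kinds of symbols, and in doing so proved a conjecture of Levitin and
Shargorodsky \cite{LS}. They locate the zeros of $\det T_n(f-\lb)$ by means
of the asymptotics of determinants and orthogonal polynomials with
Fisher--Hartwig singularities. These asymptotics come from the
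Riemann--Hilbert analysis in \cite{DIK1,DIK2} and, at the edges of the
spectrum, in \cite{CK}. Here we prove both theorems of \cite{DIK} by looking
at eigenvectors. No asymptotic result is quoted, and the tools are linear
algebra, Fourier series and Taylor's formula.

We begin with smooth symbols. Let $f$ be real and $C^\infty$, and let primes
on $f$ denote derivatives in $\theta$. Assume that for some $\tilde\theta$
\begin{equation}\label{loop}
f'>0\ \text{on }(0,\tilde\theta),\quad
f'<0\ \text{on }(\tilde\theta,2\pi),\quad
f''\ne0\ \text{at }0\text{ and }\tilde\theta.
\end{equation}
Put $L=\min f$ and $M=\max f$. For $L<\lb<M$, let $z_1=e^{i\theta_1}$ and
$z_2=e^{i\theta_2}$, $0<\theta_1<\theta_2<2\pi$, be the zeros of $f-\lb$.
Take $\arg(f-\lb)=0$ where $f>\lb$, and $\arg(f-\lb)=\pi$ where $f<\lb$.

\begin{theorem}\label{thm1}
Assume \eqref{loop}. For large $n$ the eigenvalues of $T_n(f)$ satisfy
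$L<\lb_1^{(n)}<\dots<\lb_n^{(n)}<M$, and for every $r>0$,
\begin{equation}\label{quant}
(n+1)\Psi(\lb_j^{(n)})+\Theta(\lb_j^{(n)})=\pi j+O(n^{-r})
\end{equation}
uniformly in $j=1,\dots,n$. Here
$\Psi(\lb)=\frac12(\theta_1-\theta_2)+\pi=\im(\ln(f-\lb))_0$ and
\begin{equation}\label{Theta}
\begin{aligned}
\Theta(\lb)+\Psi(\lb)-\frac\pi2
&=\im\sum_{k\ge1}(z_1^k-z_2^k)(\ln|f-\lb|)_k\\
&=\im\sum_{k\ge1}k\,(\ln(f-\lb))_k(\ln(f-\lb))_{-k}.
\end{aligned}
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{DIK}, where the error is $o(1)$. The hypothesis
is worded there as strict monotonicity. The proof there uses it in the form
\eqref{loop}, through the positivity of the function $R$ in \eqref{R} below.
Trigonometric polynomials had been treated by B\"ottcher, Grudsky and
Maksimenko \cite{BGM}. Higher-order asymptotics for smooth symbols were
later obtained, without Riemann--Hilbert methods, by Bogoya, B\"ottcher,
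Grudsky and Maximenko \cite{BBGM}, who derive and analyze an exact equation
for the eigenvalues. We use the same Wiener--Hopf factor, but only to write
down one approximate eigenvector for each $j$. Approximate eigenvectors built
from half-line solutions are a known device; see Kwa\'snicki \cite{Kw} and,
for Toeplitz matrices with a power singularity, Wszo\l a \cite{Ws}.

Write $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{corollary}\label{cor}
Let $A_{\min}$ and $A_{\max}$ be the infimum and the supremum of
$\Psi'(\lb)\sqrt{(\lb-L)(M-\lb)}$ on $(L,M)$. They are positive and finite,
and as $n\to\infty$, uniformly in $j$,
\begin{gather}
\frac{j^2(1+o(1))}{n^2A_{\max}^2}\le\frac{\lb_j^{(n)}-L}{M-L}
\le\frac{\pi^2j^2(1+o(1))}{4n^2A_{\min}^2},\label{edge}\\
\lb_{j+1}^{(n)}-\lb_j^{(n)}\asymp\frac{j(n-j)}{n^3}.\label{gaps}
\end{gather}
The bounds \eqref{edge} also hold for $(M-\lb_{n+1-j}^{(n)})/(M-L)$.
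\end{corollary}

This corresponds to \cite[Corollary 1.2]{DIK}. (In the arXiv version, the
factor $(j/n)^2$ in the spacing near the edge should be $j/n$, as the symbol
$3-2\cos\theta$ shows.)

The main result concerns a symbol with two jumps. The eigenvalues then
invade the gap in the range of the symbol, and a compact subinterval of the
gap receives of order $\ln n$ of them \cite{LW,Ba}. Computations in
\cite{LS} suggested that these eigenvalues nearly repeat, periodically in
$n$, when the jumps are a rational multiple of $2\pi$ apart. Levitin,
Sobolev and Sobolev \cite{LSS} confirmed this by elementary means for the
square of the matrix with a symbol equal to $\pm1$, with an error
$O(n^{-1}\ln^2n)$. The full statement is \cite[Theorem 1.3]{DIK}, and we
know of no proof of it other than the original one.

\begin{theorem}\label{thm2}
Let $0\le\theta_1<\theta_2<2\pi$ and $\gamma>0$. Let
$f(e^{i\theta})=e^{2\pi\gamma}$ for $\theta_1\le\theta<\theta_2$, and $f=1$
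on the rest of the circle. Fix $\ep>0$ and put
$I_\ep=(1+\ep,e^{2\pi\gamma}-\ep)$. There are constants $c_0,c_1,c_2>0$,
depending only on $\ep$ and $\gamma$, such that the following holds for all
large $n$.

\textup{(i)} The eigenvalues of $T_n(f)$ in $I_\ep$ are simple. Consecutive
ones are at least $c_0/\ln n$ and at most $c_1/\ln n$ apart, and every
subinterval of $I_\ep$ of length $c_1/\ln n$ contains one.

\textup{(ii)} Suppose that $\theta_2-\theta_1=2\pi p/q$ with integers
$0<p<q$. For each eigenvalue $\lb\in I_\ep$ of $T_n(f)$ there is an
eigenvalue $\lb'$ of $T_{n+q}(f)$ with
\begin{equation}\label{per}
|\lb'-\lb|\le\frac{c_2\,q}{n\ln n}.
\end{equation}
More precisely, if $\Delta=e^{2\pi\gamma}-1$ and $\lb=1+\Delta\mu$, then
\begin{equation}\label{sharp}
\lb'-\lb=\frac{q\,\Delta\,\mu(1-\mu)}{n\ln n}\,\ln\frac{1-\mu}{\mu}
+O\Bigl(\frac1{n\ln^2n}\Bigr).
\end{equation}
\end{theorem}

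\begin{remark}
In \cite{DIK} the factor $q$ in \eqref{per} is absorbed into $c_2$. The
assertion there that $c_2$ depends only on $\ep$ and $\gamma$ has to be read
with $q$ fixed. Indeed, by (i) with $\ep/2$ in place of $\ep$, the number
$\lb'$ is the eigenvalue of $T_{n+q}(f)$ nearest to $\lb$, and
\eqref{sharp} then shows that the factor $q$ cannot be dropped.
\end{remark}

The proof rests on Slepian's observation \cite{Sl} that $T_n(f)$ commutes
with a tridiagonal matrix. The eigenvectors therefore solve a three-term
recurrence. Its solutions turn by the angle $(\theta_2-\theta_1)/2$ at each
step, up to a slow drift, so $q$ further steps add almost exactly $p$
half-turns. This is the near-periodicity. That the two spectra are
approximately related by a logistic function is known from Slepian's formal
asymptotics and from the physics literature; see Eisler and Peschel
\cite{EP}. What we add is a short way to prove this with the accuracy that
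\eqref{per} needs. One test polynomial transfers the information from the
tridiagonal matrix to $T_n(f)$, and a least-squares inequality shows that no
eigenvalue in $I_\ep$ is missed.

Sections \ref{sec:rec} and \ref{sec:thm2} contain the whole proof of
Theorem \ref{thm2} and are independent of Sections \ref{sec:thm1} and
\ref{sec:cor}. In the last section we compare the outcome with Slepian's
formula.

\section{Asymptotics of a three-term recurrence}\label{sec:rec}

Fix $0<a<\pi$ and $X>0$. For real $x$ and $h\ge0$, put $b_j=j(1-hj)$ and
\begin{equation}\label{L}
(\cL u)_j=b_{j+1}(u_{j+1}-u_j\cos a)+b_j(u_{j-1}-u_j\cos a)-2xu_j\sin a.
\end{equation}
Since $b_0=0$, the conditions $v_0=1$ and $(\cL v)_j=0$, $j\ge0$, determine
real numbers $v_j=v_j(x,h)$ as long as $hj<1$. No two consecutive $v_j$
vanish. We compare $v$ with the approximate solution
\[
e_j=e^{iay}\,y^{-1/2-ix}(1-hy)^{-1/2+ix},\qquad y=j+\tfrac12,
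\]
by means of the Wronskian
\[
\om_j=\om_j(x,h)=b_j(v_{j-1}e_j-v_je_{j-1}).
\]
This is the usual discrete Liouville--Green argument (cf.\ \cite{BL}), with
derivatives in the parameters included.

All estimates in this section are uniform on the decreasing compact sets
\[
\cD_j=\{(x,h):\ |x|\le X,\ 0\le h(j+1)\le 2/3\},
\]
with constants depending on $a$ and $X$. We write $u_j=O^*(j^\alpha)$ if, as
$j\to\infty$,
\[
\partial_x^k\partial_h^lu_j=O(j^{\alpha+l}\ln^kj)\qquad\text{for }k,l\in\{0,1\}.
\]
By the Leibniz rule, the exponents $\alpha$ add under multiplication.

\begin{lemma}\label{lem1}
We have $v_j=O^*(j^{-1/2})$. For large $j$, the numbers $e_{j-1},e_j$ are
linearly independent over $\mathbb R$, and
\[
|\om_j|\asymp1,\quad \partial_x\om_j=O(1),\quad
\partial_h\om_j=O(\ln j),\quad \om_{j+1}-\om_j=O(j^{-2}).
\]
\end{lemma}

\begin{proof}
Since $1-hy\ge1/3$, we have $e_j=O^*(j^{-1/2})$. Put $\sigma=1/y$ and
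$\tau=h/(1-hy)$. Then $0\le\tau\le2\sigma$ and
$\partial_h\tau=(1-hy)^{-2}\le9$. Hence a smooth function of
$(\sigma,\tau,x)$ that vanishes to order $r=1$ or $2$ at $\sigma=\tau=0$ is
$O^*(j^{-r})$. Also
\[
\frac1{\sigma+\tau}=|e_j|^{-2}=y(1-hy)=O^*(j),
\]
and
\[
b_{y\pm1/2}=\frac{(1\pm\sigma/2)(1\mp\tau/2)}{\sigma+\tau},\qquad
\frac{e_{j\pm1}}{e_j}=e^{\pm ia}(1\pm\sigma)^{-1/2-ix}(1\mp\tau)^{-1/2+ix}.
\]
These formulae give
\[
d_j:=b_j\im(\bar e_{j-1}e_j)=\sin a+O^*(j^{-1}),
\]
which proves the linear independence. They also give
$(\cL e)_j=e_jF/(\sigma+\tau)$, where
\[
F=\sum_\pm\Bigl(1\pm\frac\sigma2\Bigr)\Bigl(1\mp\frac\tau2\Bigr)
\Bigl(\frac{e_{j\pm1}}{e_j}-\cos a\Bigr)-2x(\sigma+\tau)\sin a.
\]
To first order in $(\sigma,\tau)$, the two summands are
\[
e^{\pm ia}\bigl(1\mp ix(\sigma+\tau)\bigr)
-\bigl(1\pm\tfrac12(\sigma-\tau)\bigr)\cos a,
\]
and their sum is $2x(\sigma+\tau)\sin a$. So $F$ vanishes to second order,
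and $(\cL e)_j=O^*(j^{-3/2})$.

As $v$ is real and $\cL v=0$, the definition of $\om_j$ gives
\begin{equation}\label{wr}
v_j=\frac{\im(\om_j\bar e_j)}{d_j},\qquad \om_{j+1}-\om_j=v_j(\cL e)_j.
\end{equation}
Thus $\om_{j+1}=(I+B_j)\om_j$, where $B_j$ is a real-linear map of
$\mathbb C$ and $B_j=O^*(j^{-2})$. Fix $j_0$ so that $d_j\ge\frac12\sin a$
and $\|B_j\|\le\frac12$ for $j\ge j_0$. From $j_0$ on, all products of
consecutive factors $I+B_j$ are uniformly bounded, and so are their inverses.
The function $\om_{j_0}$ is smooth on $\cD_{j_0}$. It has no zeros, because
$(v_{j_0-1},v_{j_0})\ne(0,0)$ and $d_{j_0}\ne0$. Hence $|\om_j|\asymp1$ and
$\om_{j+1}-\om_j=O(j^{-2})$.

The derivatives $\partial_x\om_j$, $\partial_h\om_j$ and
$\partial_x\partial_h\om_j$ satisfy the same recurrence with inhomogeneous
terms. Taken in this order, those terms are $O(j^{-2}\ln j)$, $O(j^{-1})$
and $O(j^{-1}\ln j)$. Summing them, we find that the derivatives are $O(1)$,
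$O(\ln j)$ and $O(\ln^2j)$. In particular $\om_j=O^*(1)$, and \eqref{wr}
gives $v_j=O^*(j^{-1/2})$.
\end{proof}

Let $\chi$ be the indicator function of the arc $|\theta|<a$, and put
\begin{gather*}
P(z)=1-2z\cos a+z^2,\qquad g(x)=\frac1{1+e^{-2\pi x}},\\
U(x,h)=v_0-2v_1\cos a+v_2.
\end{gather*}
The polynomial $P$ vanishes at the ends of the arc. So $\chi P$ is continuous
and piecewise smooth, and its Fourier coefficients, which are real, satisfy
\begin{equation}\label{decay}
(\chi P)_j=O(j^{-2}).
\end{equation}

At $h=0$ the $v_j$ are Meixner--Pollaczek polynomials in $x$, and they form a
generalized eigenvector of the semi-infinite Toeplitz matrix with symbol
$\chi$. This is known (see Rosenblum \cite{Ro} and Eisler \cite{Ei}). We
prove the one consequence that we need.

\begin{lemma}\label{lem2}
We have $U(x,0)=2(x^2+\frac14)\sin^2a$ and
\[
\sum_{j\ge0}(\chi P)_j\,v_j(x,0)=g(x)\,U(x,0).
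\]
\end{lemma}

\begin{proof}
The first formula follows from $v_1=\cos a+2x\sin a$ and
$2v_2=(3\cos a+2x\sin a)v_1-1$. For the series $W_x(z)=\sum v_j(x,0)z^j$,
the recurrence says that $PW_x'=(\cos a+2x\sin a-z)W_x$. Therefore
\[
W_x(z)=(1-ze^{ia})^{-1/2+ix}(1-ze^{-ia})^{-1/2-ix},
\]
a function in the Hardy space $H^1$. Let
$\phi_\pm=\arg(1-e^{i(\theta\pm a)})$. The pair
$(\phi_++\phi_-,\,\phi_+-\phi_-)$ equals $(\theta,a-\pi)$ for $-a<\theta<a$,
and $(\theta-\pi,a)$ for $a<\theta<2\pi-a$. Since $(1-g)/g=e^{-2\pi x}$, we
get on the circle
\[
\overline{W_{-x}}\big/W_x=e^{i(\phi_++\phi_-)+2x(\phi_+-\phi_-)}
=ze^{2ax}\,\frac{\chi-g(x)}{g(x)}.
\]
So $(\chi-g(x))W_x$ is a constant multiple of $\bar z\,\overline{W_{-x}}$
and has only negative frequencies. Integrate it against $\bar P$. The
Fourier series of $\chi P$ converges uniformly by \eqref{decay}, and the
second formula follows.
\end{proof}

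\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

By \eqref{loop} we can write $f=L+(M-L)\sin^2(\varphi(\theta)/2)$, where
$\varphi$ is smooth, $\varphi'>0$, $\varphi(0)=0$,
$\varphi(\tilde\theta)=\pi$ and
$\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$. (To see the smoothness at $0$
and $\tilde\theta$, take signed square roots of $f-L$ and $M-f$.) We use the
parameter $s\in[0,\pi]$ given by
\[
\lb=\lb(s)=L+(M-L)\sin^2(s/2).
\]
Then $\theta_1=\varphi^{-1}(s)$ and $\theta_2=\varphi^{-1}(2\pi-s)$, so
$\Psi$ is a smooth function of $s$ that increases from $0$ to $\pi$ with
positive derivative. From
$\sin^2\frac\varphi2-\sin^2\frac s2=\sin\frac{\varphi-s}2\sin\frac{\varphi+s}2$
we obtain
\begin{equation}\label{R}
\begin{gathered}
f-\lb=e^{-i(\theta_1+\theta_2)/2}\,z^{-1}(z-z_1)(z-z_2)\,R,\\
R=\frac{M-L}4\prod_{k=1,2}
\frac{\sin\frac12(\varphi(\theta)-\varphi(\theta_k))}
{\sin\frac12(\theta-\theta_k)}.
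\end{gathered}
\end{equation}
The function $R$ is $2\pi$-periodic in $\theta$, and it is smooth and
positive in $(\theta,s)$, including at $s=0$ and $s=\pi$. Put
\[
\ell_k=(\ln R)_k,\qquad
u=\exp\Bigl(-\frac{\ell_0}2-\sum_{k\ge1}\ell_kz^k\Bigr),\qquad
\Theta=\im\sum_{k\ge1}(z_1^k-z_2^k)\ell_k.
\]
We check at the end that this $\Theta$ satisfies \eqref{Theta}. We have
$R=|u|^{-2}$, and both $u$ and $1/u$ have only non-negative frequencies.
Uniformly in $s$, $u_0\asymp1$ and $u_k=O(k^{-r})$ for every $r$. The
function $\Theta$ is smooth in $s$, and it vanishes at $s=0$ and $s=\pi$,
where $z_1=z_2$.

For large $n$, the function $G(s)=(n+1)\Psi+\Theta$ increases from $0$ to
$(n+1)\pi$, with $G'\asymp n$. Define $s_j$ by $G(s_j)=\pi j$ for
$0\le j\le n+1$. Then $s_{j+1}-s_j\asymp1/n$, and so
\begin{equation}\label{sep}
\lb(s_{j+1})-\lb(s_j)\asymp\frac{(j+1)(n+1-j)}{n^3}\ge\frac1{n^2}.
\end{equation}

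Take $s=s_j$ with $1\le j\le n$. The values of $u/(z^{n+1}\bar u)$ at $z_1$
and $z_2$ have the ratio $e^{-2iG(s)}=1$. Call the common value $\kappa$.
Then $N=u-\kappa z^{n+1}\bar u$ vanishes at $z_1$ and $z_2$, and
\[
Q=\frac{N}{(z-z_1)(z-z_2)}
\]
is smooth on the circle. By \eqref{R}, $(f-\lb)Q$ is a constant multiple of
$z^{-1}/\bar u-\kappa z^n/u$. Hence
\begin{equation}\label{orth}
\Pi\bigl((f-\lb)Q\bigr)=0,
\end{equation}
where $\Pi$ is the orthogonal projection onto the span of
$1,\dots,z^{n-1}$.

Next we show that $Q$ is close to $\Pi Q$. If $H\in L^2$, $|\zeta|=1$ and
$F=(z-\zeta)H$, then $F_k=H_{k-1}-\zeta H_k$. So $|H_k|$ is bounded both by
$\sum_{l>k}|F_l|$ and by $\sum_{l\le k}|F_l|$. Apply the first bound twice
for $k\ge n$, and the second twice for $k<0$:
\begin{align*}
|Q_k|&\le\sum_{l\ge0}(l+1)|u_{k+2+l}|&&(k\ge n),\\
|Q_k|&\le\sum_{l\ge0}(l+1)|u_{n+1-k+l}|&&(k<0).
\end{align*}
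Thus $\|Q-\Pi Q\|=O(n^{-r})$ for every $r$, uniformly in $j$. On the other
hand, $4\|Q\|\ge|N_0|=|u_0-\kappa\bar u_{n+1}|\asymp1$. By \eqref{orth},
\[
\|(T_n(f)-\lb)\Pi Q\|=O(n^{-r})\,\|\Pi Q\|,\qquad \Pi Q\ne0.
\]

Since $T_n(f)$ is Hermitian, it has an eigenvalue within $O(n^{-r})$ of
$\lb(s_j)$. By \eqref{sep}, these $n$ eigenvalues are distinct and lie in
$(L,M)$. So they make up the whole spectrum, and
\begin{equation}\label{close}
\lb_j^{(n)}=\lb(s_j)+O(n^{-r}).
\end{equation}
The inverse of $s\mapsto\lb(s)$ is H\"older continuous with exponent $1/2$,
and $G'=O(n)$. As $r$ is arbitrary, \eqref{quant} follows.

It remains to check \eqref{Theta}. For $k\ge1$ put $\alpha_k=(\ln|f-\lb|)_k$
and $\xi_k=z_1^k-z_2^k$. By \eqref{R},
$\ell_k=\alpha_k+(z_1^{-k}+z_2^{-k})/(2k)$. Hence
\[
\Theta-\im\sum_{k\ge1}\xi_k\alpha_k=\sum_{k\ge1}\frac{\sin2k\Psi}k
=\frac\pi2-\Psi.
\]
The function $\ln(f-\lb)-\ln|f-\lb|$ equals $i\pi$ on the arc
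$(\theta_2,\theta_1+2\pi)$, which has length $2\Psi$, and vanishes elsewhere.
So $\im(\ln(f-\lb))_0=\Psi$, and the coefficients of $\ln(f-\lb)$ with
indices $k$ and $-k$ are $\alpha_k-\bar\xi_k/(2k)$ and
$\bar\alpha_k+\xi_k/(2k)$. Their product has imaginary part
$\im(\xi_k\alpha_k)/k$. \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

Since $d\lb/ds=\sqrt{(\lb-L)(M-\lb)}$, the numbers $A_{\min}$ and $A_{\max}$
are the extreme values of $d\Psi/ds$ on $[0,\pi]$. From
$G'=n\,d\Psi/ds+O(1)$ we see that $s_j$ and $\pi-s_{n+1-j}$ both lie between
$\pi j(1+o(1))/(nA_{\max})$ and $\pi j(1+o(1))/(nA_{\min})$. Now
\eqref{edge} and its counterpart at $M$ follow from \eqref{close} and the
inequalities $s/\pi\le\sin(s/2)\le s/2$. The estimate \eqref{gaps} follows
from \eqref{sep} and \eqref{close}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Put $a=(\theta_2-\theta_1)/2$ and $K=T_n(\chi)$, with $\chi$ as in Section
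\ref{sec:rec}. Rotating a symbol conjugates its Toeplitz matrix by a diagonal
unitary matrix. So the eigenvalues of $T_n(f)$ are $1+\Delta\mu$, where $\mu$
runs over those of $K$. The interval $I_\ep$ corresponds to
$\delta<\mu<1-\delta$ with $\delta=\ep/\Delta$, and we may assume
$\delta<1/2$. Below, $q$ is a fixed positive integer, and the constants in
the error terms may depend on $f$, $\ep$ and $q$.

\medskip\noindent
\emph{Step 1. The commuting matrix.}
Take $h=1/n$, so that $b_0=b_n=0$ and $b_{n-j}=b_j$. Then \eqref{L} with
$0\le j<n$ reads $\cL=J-2x\sin a$, where $J$ is a real symmetric tridiagonal
$n\times n$ matrix that does not depend on $x$. Put $d=j-k$ and
$\beta=1-h(j+k+1)$. We have $b_j-b_{k+1}=(d-1)\beta$,
$b_{j+1}-b_k=(d+1)\beta$ and $\pi d\,\chi_d=\sin da$. Therefore
\[
(JK-KJ)_{jk}=\frac\beta\pi
\bigl(\sin(d-1)a+\sin(d+1)a-2\cos a\,\sin da\bigr)=0.
\]

Call $x$ an \emph{$n$-level} if $2x\sin a$ is an eigenvalue of $J$. The
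eigenspace is then spanned by $v=(v_j(x,1/n))_{j=0}^{n-1}$. So there are $n$
levels, and each such $v$ is an eigenvector of $K$. Denote its eigenvalue by
$\mu_n(x)$. These $n$ numbers are the eigenvalues of $K$, counted with
multiplicity. As $J$ commutes with the reflection $j\mapsto n-1-j$, we also
have
\begin{equation}\label{sym}
|v_{n-1-j}|=|v_j|.
\end{equation}

\medskip\noindent
\emph{Step 2. Only bounded levels matter.}
Suppose that $\mu=\mu_n(x)\in(\delta,1-\delta)$. Put $V=\sum_{j<n}v_jz^j$,
$\rho=\cos\theta-\cos a$ and $w=(\chi-\mu)\rho$. The two factors of $w$ have
the same sign, so $\delta\rho^2/2\le w\le2$. Since $(\chi-\mu)V$ is
orthogonal to $1,\dots,z^{n-1}$, the function $wV$ is orthogonal to
$z,\dots,z^{n-2}$. By the Pythagorean theorem in $L^2(w\,d\theta)$ and
\eqref{sym},
\[
\frac\delta2\|\rho V\|^2\le\int_0^{2\pi}w|V|^2\,\frac{d\theta}{2\pi}
\le\int_0^{2\pi}w\,|v_0+v_{n-1}z^{n-1}|^2\,\frac{d\theta}{2\pi}\le4.
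\]
The zeroth Fourier coefficient of $\rho V$ is
\[
\frac{v_1}2-\cos a=\frac{x\sin a}{b_1}-\frac{\cos a}2,
\]
and $0<b_1<1$. Hence $|x|\sin a\le\frac12+\sqrt{8/\delta}$.

Fix $X_0$ so large that this inequality implies $|x|\le X_0$, and that
$g(-X_0)=1-g(X_0)<\delta$. From now on we use Section \ref{sec:rec} with
$X=X_0+1$, and all estimates are uniform for $|x|\le X$.

\medskip\noindent
\emph{Step 3. Location of the levels.}
Let $m=\lfloor n/2\rfloor$. For any $x$, the vector $v$ satisfies rows
$0,\dots,n-2$ of $\cL v=0$, and its reflection $\tilde v_j=v_{n-1-j}$
satisfies rows $1,\dots,n-1$. So $x$ is a level if and only if
$(v_{m-1},v_m)$ and $(\tilde v_{m-1},\tilde v_m)$ are proportional.

By Lemma \ref{lem1}, the real-linear map
$(u_{m-1},u_m)\mapsto b_m(u_{m-1}e_m-u_me_{m-1})$ from $\mathbb R^2$ to
$\mathbb C$ is injective. It sends the first pair to $\om_m$. The definition
of $e_j$ gives
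\[
e_{n-1-j}=\kappa\,\bar e_j,\qquad \kappa=e^{ina}n^{-2ix},
\]
so it sends the second pair to $-\kappa\,\bar\om_{n-m}$. Thus $x$ is a level
if and only if $\bar\kappa\,\om_m\om_{n-m}$ is real, that is,
\begin{equation}\label{Phi}
\Phi_n(x):=2x\ln n-na+\eta_n(x)\in\pi\mathbb Z.
\end{equation}
Here $\eta_n$ is a continuous argument of $\om_m(x,1/n)\,\om_{n-m}(x,1/n)$.
By Lemma \ref{lem1},
\begin{equation}\label{slope}
\Phi_n'(x)=2\ln n+O(1).
\end{equation}

When $n$ is replaced by $n+q$, the indices $m$ and $n-m$ change by $O(1)$,
and $h$ changes by $O(n^{-2})$. The last two estimates of Lemma \ref{lem1}
show that $\eta_{n+q}-\eta_n=O(n^{-2}\ln n)$ modulo $2\pi$. Hence
\begin{equation}\label{shift}
\Phi_{n+q}(x)=\Phi_n(x)-qa+\frac{2qx}n+O\Bigl(\frac{\ln n}{n^2}\Bigr)
\pmod{2\pi}.
\end{equation}

\medskip\noindent
\emph{Step 4. From levels to eigenvalues.}
For $0\le h\le1/n$ put
\[
\Lambda(x,h)=\frac1{U(x,h)}\sum_{j=0}^m(\chi P)_j\,v_j(x,h),\qquad
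E(x,h)=\Lambda(x,h)-\Lambda(x,0).
\]
The function $U$ is smooth, and by Lemma \ref{lem2} it is bounded away from
zero for large $n$. By \eqref{decay} and Lemma \ref{lem1}, the terms of the
sum and their derivatives $\partial_x$, $\partial_h$, $\partial_x\partial_h$
are $O(j^{-3/2}\ln j)$, which is summable. So $\partial_h\Lambda$ and
$\partial_x\partial_h\Lambda$ are bounded uniformly in $n$, and
\begin{equation}\label{E}
E=O(1/n),\qquad \partial_xE=O(1/n),\qquad \partial_hE=O(1).
\end{equation}
Lemma \ref{lem2}, together with $(\chi P)_jv_j=O(j^{-5/2})$, gives
$\Lambda(x,0)=g(x)+O(n^{-3/2})$.

Now let $\nu$ be $n$ or $n+q$, and let $x$ be a $\nu$-level with $|x|\le X$.
Let $V$ be the corresponding polynomial. The orthogonality of
$(\chi-\mu_\nu(x))V$ to $P$ says that
\[
\mu_\nu(x)\,U(x,1/\nu)=\sum_{j=0}^{\nu-1}(\chi P)_j\,v_j(x,1/\nu).
\]
For $j>m$ we have $(\chi P)_j=O(n^{-2})$, and $v_j=O((\nu-j)^{-1/2})$ by
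\eqref{sym} and Lemma \ref{lem1}. These terms contribute $O(n^{-3/2})$ in
total. Consequently
\begin{equation}\label{mu}
\mu_\nu(x)=g(x)+E(x,1/\nu)+O(n^{-3/2}).
\end{equation}
In particular, $\mu_n(x)=g(x)+O(1/n)$.

\medskip\noindent
\emph{Step 5. Spacing.}
Let $x_1<\dots<x_l$ be the $n$-levels in $[-X_0,X_0]$, and put
$\mu_k=\mu_n(x_k)$. By \eqref{Phi} and \eqref{slope},
$x_{k+1}-x_k=\pi/(2\ln n+O(1))$, while $x_1\to-X_0$ and $x_l\to X_0$. Since
$g'=2\pi g(1-g)$, it follows from \eqref{mu} that
\[
\mu_{k+1}-\mu_k=\frac{\pi^2\mu_k(1-\mu_k)}{\ln n}
+O\Bigl(\frac1{\ln^2n}\Bigr).
\]
So for large $n$ the sequence $\mu_k$ increases strictly, from below
$\delta$ to above $1-\delta$. By Step 2 it contains every eigenvalue of $K$
in $(\delta,1-\delta)$, as often as its multiplicity. Now $\mu(1-\mu)\le1/4$
always, and $\mu(1-\mu)\ge\delta/2$ on $(\delta,1-\delta)$. This proves (i)
with $c_0=4\ep$ and $c_1=3\Delta$.

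\medskip\noindent
\emph{Step 6. Near-periodicity.}
Suppose that $qa=\pi p$, and let $\mu=\mu_n(x)\in(\delta,1-\delta)$, so that
$|x|\le X_0$. By \eqref{shift}, $\Phi_{n+q}(x)$ differs from a multiple of
$\pi$ by $2qx/n+O(n^{-2}\ln n)$. By \eqref{slope}, there is then an
$(n+q)$-level
\[
x'=x-\frac{qx}{n\ln n}+O\Bigl(\frac1{n\ln^2n}\Bigr).
\]
Subtract the two instances of \eqref{mu} and use \eqref{E}:
\begin{align*}
\mu_{n+q}(x')-\mu&=g(x')-g(x)+O(n^{-3/2})\\
&=-\frac{q\,x\,g'(x)}{n\ln n}+O\Bigl(\frac1{n\ln^2n}\Bigr).
\end{align*}
Since $xg'(x)=g(1-g)\ln(g/(1-g))$ and $g(x)=\mu+O(1/n)$, this is
\eqref{sharp}. Finally, with $t=2\pi x$ we have
$|xg'(x)|=|t|/(4\cosh^2(t/2))\le1/4$. So \eqref{per} holds for large $n$
with $c_2=\Delta$. \qed

\section{On a formula of Slepian}

Formulae \eqref{Phi} and \eqref{mu} show that the eigenvalues of $K$ in
$(\delta,1-\delta)$, taken in decreasing order, can be labelled by
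consecutive integers $k$ in such a way that
\[
\ln\frac{1-\mu}{\mu}=\frac{\pi^2}{\ln n}\Bigl(k-\frac{na}\pi+O(1)\Bigr).
\]
This has the form of Slepian's law for the transition region \cite{Sl},
whose continuous counterpart was proved by Landau and Widom \cite{LW}. We
have not identified $k$ with the rank of the eigenvalue in the whole
spectrum. Nor have we evaluated $\eta_n$; the corresponding phase in
\cite{DIK} is expressed through the Gamma function. Theorem \ref{thm2} needs
neither. It needs only that $\eta_n$ varies slowly in $x$ and in $n$, which
is why no special function enters its proof.

\end{document}
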